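# Straight skeletons from motorcycle graphs by plane sweep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Mencel and Vigneron proved that the straight skeleton of a polygon with $n$ vertices, $r$ of them reflex, can be computed from its motorcycle graph in $O(n\log n\log r)$ deterministic time. We give a short proof of the stronger bound $O(n\log n+r\log^2 r)$. The algorithm runs one plane sweep five times and performs a binary search along each motorcycle track. The polygon may have holes, and no general position is assumed.

## 1. Introduction

Let $P$ be a polygon with $n$ vertices, $r$ reflex vertices and $k$ holes. The straight skeleton of $P$ was defined by Aichholzer, Aurenhammer, Alberts and Gärtner [1]. Eppstein and Erickson [6] introduced motorcycle graphs to capture the main difficulty in computing it. Cheng and Vigneron [5] showed that the skeleton is the projection of the lower envelope of $O(n)$ *slabs* determined by the motorcycle graph. Huber and Held [8] extended this to degenerate inputs.

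To our knowledge, the best bounds for computing the skeleton from the motorcycle graph are the following. Throughout, $\log x$ means $\log_2(x+2)$.

| Source | Time |
|---|---|
| Cheng and Vigneron [5] | $O(n\sqrt{k+1}\log^2 n)$, expected |
| Cheng, Mencel and Vigneron [4] | $O(n\log n\log r)$ |
| Bowers [3] | $O(n\log n\log k)$, hence $O(n\log n)$ without holes |

The proof in [4] uses two different recursive subdivisions of $P$ and takes thirteen lemmas in its arXiv version. It calls algorithms for lower envelopes of segments, triangulations, tree centroids and three-dimensional convex hulls, and it treats degenerate inputs separately by perturbation. Bowers merges self-intersecting "partial roofs" by divide and conquer. To handle holes, he adds a version of the first subdivision of [4].

**Theorem 1.** *Given a polygon $P$, possibly degenerate and with holes, and its induced motorcycle graph, the straight skeleton of $P$ can be computed deterministically in $O(n\log n+r\log^2 r)$ time.*

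Since $r\le n$, this contains the main theorem of [4]. The bound is $O(n\log n)$ whenever $r=O(n/\log n)$, for any number of holes. Bowers's bound remains better when $r$ is close to $n$ and there are few holes. The model of computation is the usual real RAM.

**What is new.** The main contribution is the proof, which has three lemmas and no recursive subdivision. Its new ingredient is a sweep for slabs that all point to the right. The sweep does not compute their lower envelope. It only keeps their visible regions apart, and this can be done by looking at two slabs at a time.

Four such sweeps, one per axis direction, let us find the visible slab at any point. Binary search then finds how much of each track belongs to the skeleton. Once the rest of each track is cut off, a shear makes all slabs point to the right, and a fifth sweep produces the skeleton.

**What is borrowed.** We use two results without proof. One is the description of the skeleton by slabs (Fact 2), which is also the starting point of [3] and [4]. The other is planar point location [10]. The shear is Fortune's [7], the binary search is the simplest case of Megiddo's parametric search [9], and the bookkeeping of the sweep is that of Bentley and Ottmann [2].

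## 2. Background

Choose coordinates so that no edge of $P$ is parallel to an axis. For an edge $e$, let $w_e$ be its inward unit normal, and let $f_e$ be the affine function with gradient $w_e$ that vanishes on $e$.

**The roof** [1]. As the edges move inward at unit speed, each edge $e$ sweeps out a polygon $F_e$, its *face*. The faces tile $P$, and the segments separating them are the *arcs* of the straight skeleton. The *roof* is the continuous function $h\ge0$ that equals $f_e$ on $F_e$ and $0$ outside $P$.

An arc between $F_e$ and $F_{e'}$ is a *valley* if $f_e\not\equiv f_{e'}$ and $h=\max(f_e,f_{e'})$ near its interior points. Valleys are the traces of reflex vertices. In the degenerate case $f_e\equiv f_{e'}$, the arc is, as usual, parallel to $w_e$.

**The motorcycle graph** [5, 8]. A motorcycle has two edges $e,e'$ as its *arms*. It moves along a line, and at time $t$ its position satisfies $f_e=f_{e'}=t$. One motorcycle starts at each reflex vertex, with the incident edges as arms. It stops when it meets $\partial P$ or another track. In degenerate inputs, a simultaneous collision may launch a new motorcycle, as specified in [8]. There are $O(r)$ tracks. Their relative interiors are pairwise disjoint and lie in the interior of $P$.

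**Slabs.** A *slab* $\sigma$ consists of a point $a$ (its *apex*), two linearly independent vectors $u,w\in\mathbb R^2$, and an affine function $f_\sigma$. Its *source* is the segment $[a,a+u]$, and its *domain* is the open half-strip
$$S_\sigma=\{a+\alpha u+\beta w:\ 0<\alpha<1,\ \beta>0\}.$$
We picture $\sigma$ as the graph of $f_\sigma$ over $S_\sigma$. We write $\beta_\sigma(p)$ for the coordinate $\beta$ of any point $p$ of the plane.

The *slabs of an edge $e$* have $w=w_e$ and $f_\sigma=f_e$. One of them has source $e$. There is one more for each track with arm $e$; its source is the track and its apex is the start of the track. A track whose arms satisfy $f_e\equiv f_{e'}$ is parallel to $w_e$ and gives no slab.

There are $O(n)$ slabs in all. In each, the angle between $u$ and $w$ is at most $90^\circ$, because $f_e$ does not decrease along the source.

**Fact 2** (Cheng and Vigneron [5]; Huber and Held [8] for degenerate inputs).

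* **(a)** *No slab goes below the roof: $f_\sigma\ge h$ on $S_\sigma$.*
* **(b)** *Every valley is an initial segment of a track whose arms are the edges of the two faces that the valley separates.*

Over $P$, part (a) is one half of the statement that the roof is the lower envelope of the slabs. Outside $P$ it is trivial, since $f_\sigma>0$ on $S_\sigma$.

## 3. The region of a slab

Let $\sigma$ be a slab of an edge $e$. Its *base* is the part of its source that is an edge of $P$ or a valley. By Fact 2(b), the base is $[a,a+t_\sigma u]$ for some $t_\sigma\in[0,1]$, where $t_\sigma=0$ if the source is a track that carries no valley. The *region* of $\sigma$ is
$$U_\sigma=\{q+\beta w:\ q=a+\alpha u,\ \ 0<\alpha<t_\sigma,\ \ \beta>0,\ \ (q,q+\beta w]\subset\operatorname{int}F_e\}.$$
This is the part of $F_e$ from which water runs straight down to the base. The algorithm initially knows neither $U_\sigma$ nor, for a track, $t_\sigma$.

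We say that $\sigma$ *beats* $\tau$ at $p$ if
$$f_\sigma(p)<f_\tau(p),\qquad\text{or}\qquad f_\sigma\equiv f_\tau\ \text{ and }\ \beta_\sigma(p)>\beta_\tau(p).$$
For a fixed pair of slabs this is a single linear inequality in $p$. Two slabs never beat each other at the same point.

A family of slabs, together with open sets $U_\sigma\subseteq S_\sigma$, is *admissible* if every slab $\sigma$ satisfies the following.

* **(A1)** $\sigma$ beats every other slab $\tau$ at every point of $U_\sigma\cap S_\tau$.
* **(A2)** If $p\in S_\sigma\setminus U_\sigma$, then the ray $p+\mathbb R_{\ge0}w$ misses $U_\sigma$.
* **(A3)** If $U_\sigma$ is nonempty, then it is connected and contains an open triangle with a side $[a,a+tu]$, where $t>0$.

**Lemma 3.** *The slabs of $P$ and their regions form an admissible family, with $t=t_\sigma$ in (A3). The regions cover $P$, except for points on finitely many lines.*

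*Proof.* Consider an arc between $F_e$ and $F_{e'}$ with $f_e\not\equiv f_{e'}$. The function $f_e-f_{e'}$ vanishes on the arc and increases in direction $w_e$, at rate $1-w_e\cdot w_{e'}>0$. Hence an arc bounding $F_e$ is a valley if and only if $w_e$ points from it into $F_e$.

*Covering.* Take $p\in\operatorname{int}F_e$ such that the line through $p$ parallel to $w_e$ contains no vertex of $F_e$. Moving from $p$ in direction $-w_e$, we first meet $\partial F_e$ on $e$ or on a valley. By Fact 2(b), this segment is the base of a slab $\sigma$ of $e$, so $p\in U_\sigma$.

*(A2) and (A3).* Property (A2) holds by definition. If $t_\sigma>0$, then $w$ points from the base into $F_e$. So for small $\delta>0$, the set $U_\sigma$ contains the open triangle spanned by the base and the point $a+\frac12t_\sigma u+\delta w$. A point lies in $U_\sigma$ exactly when a closed segment in $\operatorname{int}F_e$, parallel to $w$, joins it to this triangle. Hence $U_\sigma$ is open and connected.

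*(A1).* On the open set $U_\sigma\cap S_\tau$ we have $f_\tau\ge h=f_\sigma$. An affine function that is nonnegative on an open set is either positive there or identically zero. So we are done unless $f_\tau\equiv f_\sigma$, in which case the two slabs have the same $w$.

Just behind the base of $\sigma$ we have $f_\sigma<h$, so by Fact 2(a) the domain $S_\tau$ does not reach there. Thus $\beta_\tau\le\beta_\sigma$ on $U_\sigma\cap S_\tau$. Equality at one point would give equality nearby, and the two sources would overlap. This is impossible: distinct sources do not overlap, and the two slabs of one track have different functions. ∎

## 4. The sweep

A direction is *rightward* if its $x$-component is positive. A slab *points right* if both $u$ and $w$ are rightward. In this section we fix an arbitrary admissible family of slabs that point right. The algorithm is given the slabs but not the sets $U_\sigma$.

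A direction $d$ at a point $q$ *enters* a set $V$ if $q+sd\in V$ for all small $s>0$. A *fence* is a polygonal path whose edges are all directed rightward. It extends to infinity unless the sweep cuts it off.

**Lemma 4.** *Given two slabs $\sigma\ne\tau$ and a point $p$, we can construct the following in $O(1)$ time.*

* **(a)** *Disjoint open polygonal sets $V_\sigma\subseteq S_\sigma$ and $V_\tau\subseteq S_\tau$, neither containing $p$. The slab $\sigma$ beats $\tau$ on $V_\sigma\cap S_\tau$, and $U_\sigma\subseteq V_\sigma$ if $p\notin U_\sigma$. The same holds with $\sigma$ and $\tau$ exchanged.*
* **(b)** *A fence from $p$, with $O(1)$ edges, that avoids $V_\sigma\cup V_\tau$. We may prescribe its first direction to be any rightward direction at $p$ that enters neither set.*

*Proof.* (a) Let $B$ consist of the points of $S_\sigma\cap S_\tau$ at which $\sigma$ does not beat $\tau$, together with $p$ if $p\in S_\sigma$. Remove $B$ and its shadow from $S_\sigma$:
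$$V_\sigma=S_\sigma\setminus\overline{B+\mathbb R_{\ge0}w},$$
where $w$ is the vector of $\sigma$. Define $V_\tau$ symmetrically. Since $B$ is a convex polygon with $O(1)$ sides plus at most one point, both sets have $O(1)$ boundary edges.

The sets are disjoint, because at a common point each slab would beat the other. If $p\notin U_\sigma$, then $U_\sigma$ misses $B$ by (A1). It misses the shadow of $B$ by (A2), and, being open, it misses the closure of the shadow.

(b) From every point $q\notin V_\sigma$, some rightward ray misses $V_\sigma$: take direction $w$ if $\beta_\sigma(q)>0$, and direction $u$ otherwise. So if a rightward direction at $q$ enters $V_\sigma$, then by rotating it toward this ray we reach a rightward direction that runs along a boundary edge of $V_\sigma$. The same holds for $V_\tau$.

Now walk straight from $p$ in the prescribed direction, or in any rightward direction if none is prescribed. Whenever the current direction enters one of the two sets, turn onto a boundary edge as just described. The sets are open and disjoint, so the boundary of each avoids both. The walk therefore follows that edge all the way to its right end, if it has one. Each edge thus accounts for at most one turn. ∎

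**Lemma 5.** *Given $m$ slabs that point right and form an admissible family, we can compute in $O(m\log m)$ time a polygonal subdivision of the plane of size $O(m)$, with labelled open cells, such that each nonempty $U_\sigma$ lies in a cell labelled $\sigma$.*

*Proof.* Sweep a vertical line from left to right. The current fences cut the line into intervals, each labelled by a slab. A slab may label several intervals. Initially there are no fences, and the label is a dummy slab with empty domain, for which $U=V=\emptyset$. We maintain the following invariant.

> **(I)** A fence with labels $\sigma$ and $\tau$ on its two sides avoids $U_\sigma\cup U_\tau$.

The *seed* of a slab $\sigma$ is the direction $u+\varepsilon w$ at its apex, for infinitesimal $\varepsilon>0$. By (A3), the seed enters $U_\sigma$ if $U_\sigma\neq\emptyset$.

An *event* is a point $p$ that is an apex or at which fences meet. Call the slabs with apex $p$ *new*. Every event is handled in the same way, with Lemma 4 applied at $p$.

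1. Cut off all fences that reach $p$. Let $\lambda$ and $\mu$ be the labels just below and just above $p$ on the sweep line.
2. Form a list consisting of $\lambda$, the new slabs by increasing slope of their seeds, and $\mu$. While some new slab $\sigma$ has a neighbour in the list such that, for this pair, the seed of $\sigma$ does not enter $V_\sigma$, delete $\sigma$.
3. If only $\lambda$ and $\mu$ remain and $\lambda=\mu$, start no fence. Otherwise, start a fence from $p$ for each consecutive pair in the list, and label the intervals according to the list.

In step 3, if a pair contains a new slab $\sigma$, we prescribe the first direction of its fence. Rotate the seed of $\sigma$ upward if the other slab follows $\sigma$ in the list, and downward otherwise, until it first fails to enter $V_\sigma$. The resulting direction runs along $\partial V_\sigma$, so it enters neither set. It is rightward because $V_\sigma\subseteq S_\sigma$. If the other slab $\tau$ is also new, the rotation stops before the seed of $\tau$, since that seed enters $V_\tau$. Thus the fences leave $p$ in the order of the list, and the seed of each surviving new slab lies strictly between its two fences.

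*The invariant holds.* By Lemma 4, it suffices to check that, whenever fences are started, $p\notin U_\rho$ for every $\rho$ in the list. For a new slab this holds because $p\notin S_\rho$. If some fences reached $p$, then the lowest had label $\lambda$ below it and the highest had label $\mu$ above it, so $p\notin U_\lambda\cup U_\mu$ by (I).

If no fence reached $p$, then $\lambda=\mu$. Suppose that $p\in U_\lambda$. By (A1), $\lambda$ beats each new slab $\sigma$ at all points of $S_\sigma$ near $p$. So for the pair $\lambda,\sigma$, the set $V_\sigma$ misses a neighbourhood of $p$. Step 2 therefore deletes all the new slabs, and no fence is started.

*The output is correct.* The cells are the components of the complement of the fences, and the label is constant on each cell. Suppose $U_\sigma\ne\emptyset$. At the apex of $\sigma$, its seed enters $U_\sigma$, and $U_\sigma\subseteq V_\sigma$ for every choice of neighbour. So $\sigma$ is not deleted, and the cell between its two fences, which is labelled $\sigma$, meets $U_\sigma$. By (I), the boundary of this cell avoids $U_\sigma$. Since $U_\sigma$ is connected, it lies in the cell.

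*Running time.* An event with $j\ge1$ new slabs starts at most $j+1\le2j$ fences, so these events start at most $2m$ fences in total. Every other event cuts off at least two fences and starts at most one, so there are at most $2m$ such events. Hence there are at most $4m$ fences, each with $O(1)$ edges.

Keep the current fences in a balanced search tree. Keep the apexes, and the next meeting point of each pair of adjacent fences, in a priority queue ordered lexicographically by $(x,y)$. Step 2 takes one sort and one scan with a stack. The total cost is $O(\log m)$ per slab and per fence. ∎

## 5. Proof of Theorem 1

### Step 1. Find the region containing a query point

For each slab, the directions $d$ with $d\cdot u>0$ and $d\cdot w>0$ form an open arc of at least $90^\circ$. If the arc is exactly $90^\circ$, then $w$ is one of its endpoints. Since $w$ is not parallel to an axis, the arc always contains one of the four axis directions.

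Partition the slabs into four classes accordingly. Each class is admissible by Lemma 3, and it points right after a rotation. Apply Lemma 5 to each class, and preprocess the four subdivisions for point location [10]. This takes $O(n\log n)$ time. A point location query takes $O(\log n)$ time and inspects the query point only through the signs of affine functions.

Given a point $p$ that lies in some region $U_\rho$, we can now find $\rho$ in $O(\log n)$ time. Locate $p$ in the four subdivisions, and keep those labels whose domains contain $p$. By Lemma 5, $\rho$ is among them. By (A1), it is the one that beats all the others at $p$.

### Step 2. Find the valleys

Let $\sigma$ be a slab whose source is a track. For $0<t<1$, consider the point
$$p(t)=a+(t+\varepsilon)u+\varepsilon^2w,$$
with $\varepsilon>0$ infinitesimal. It lies in $P$ and on none of the exceptional lines of Lemma 3, so it lies in some region. That region is $U_\sigma$ if and only if $t<t_\sigma$.

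Step 1 therefore decides whether $t<t_\sigma$, using $O(\log n)$ sign tests. Each test evaluates an affine function at $p(t)$, and its sign is that of the first nonzero coefficient in powers of $\varepsilon$. As a function of $t$, this sign changes at no more than one value $t_0$, which can be computed in constant time.

To find $t_\sigma$, maintain an interval $[t^-,t^+]$ that contains it, initially $[0,1]$. Run the decision procedure for all $t\in(t^-,t^+)$ simultaneously. Whenever a test has its critical value $t_0$ in $(t^-,t^+)$, decide by a separate run whether $t_0<t_\sigma$. If so, set $t^-=t_0$; otherwise set $t^+=t_0$. The test now has a single outcome on $(t^-,t^+)$, and we continue.

At the end, the answer to "$t<t_\sigma$?" is the same for all $t\in(t^-,t^+)$. If it is yes, then $t_\sigma=t^+$, and otherwise $t_\sigma=t^-$. This takes $O(\log^2n)$ time per slab, and $O(r\log^2n)$ time in total.

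### Step 3. Shear and sweep once more

Discard the slabs with $t_\sigma=0$, and replace $u$ by $t_\sigma u$ in the others. The regions do not change, so the family remains admissible. The triangle in (A3) now has the whole source as a side. Hence *either end of the source may serve as the apex*.

Apply the shear $(x,y,z)\mapsto(x+z,y,z)$ to the graphs of the slabs and of the roof. In the plane, it acts on a slab $\sigma$ and on the roof by
$$\phi_\sigma(p)=p+(f_\sigma(p),0)\qquad\text{and}\qquad\phi(p)=p+(h(p),0),$$
respectively. Every $w_e$ has $x$-component greater than $-1$. So each $\phi_\sigma$ is an invertible affine map, and $x+h(x,y)$ is strictly increasing in $x$. Thus $\phi$ is a homeomorphism of the plane. It fixes every point outside $\operatorname{int}P$, so it maps $P$ onto itself.

The sheared slab has domain $\phi_\sigma(S_\sigma)$, function $f_\sigma\circ\phi_\sigma^{-1}$, region $\phi_\sigma(U_\sigma)=\phi(U_\sigma)$, and vectors
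$$u'=(u_x+u\cdot w,\ u_y),\qquad w'=(w_x+1,\ w_y).$$

*The sheared family is admissible.* Properties (A2) and (A3) are affinely invariant. For (A1), suppose that $\phi_\sigma(p)=\phi_\tau(q)$ with $p\in U_\sigma$ and $q\in S_\tau$. Then $q=p+(\delta,0)$, where $\delta=f_\sigma(p)-f_\tau(q)$.

* If $\delta<0$, then $\sigma$ is lower and beats $\tau$.
* If $\delta=0$, then $p=q$. So before the shear $\sigma$ beat $\tau$ by the rule for identical functions, and the shear preserves that rule.
* If $\delta>0$, then Fact 2(a) gives $q_x+h(q)\le q_x+f_\tau(q)=p_x+h(p)$. This is impossible, because $x+h$ is strictly increasing in $x$.

*The sheared slabs can be made to point right.* Clearly $w'_x>0$. We claim that $u'_x\ne0$. If the source is an edge of $P$, then $u'_x=u_x\neq0$. If it is a valley with arms $e,e'$, then $u'_x=0$ would give
$$u\cdot w_e=u\cdot w_{e'}=u\cdot(-1,0),$$
which puts three distinct points of the unit circle on one line. So $u'_x\ne0$, and we take the left end of each sheared source as its apex.

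Now apply Lemma 5 to the whole sheared family. Each set $\phi(U_\sigma)$ lies in a cell labelled $\sigma$, and by Lemma 3 these sets are together dense in $P$. Therefore the part of $\operatorname{int}P$ labelled $\sigma$ has closure exactly $\phi(\overline{U_\sigma})$. Also by Lemma 3, each face $F_e$ is the union of the sets $\overline{U_\sigma}$ over the slabs of $e$. Consequently, **the image of the skeleton under $\phi$ consists of the fence pieces inside $P$ whose two labels belong to different edges of $P$.**

It remains to extract these pieces. No fence crosses the relative interior of an edge of $P$, because a sheared region lines the inner side of that edge. So the overlay of the fences with $\partial P$ has size $O(n)$, and an ordinary segment sweep [2] computes it in $O(n\log n)$ time. Map each selected piece back by $\phi_\sigma^{-1}$, where $\sigma$ is either of its labels, and join consecutive pieces of the same arc. The result is the straight skeleton.

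### Total time

The three steps take $O(n\log n+r\log^2n)$ time. If $r\le\sqrt n$, then $r\log^2n=O(n)$. Otherwise $\log n=O(\log r)$. In both cases the total is $O(n\log n+r\log^2r)$. ∎
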